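\documentclass[prb,amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand\kv{\mathbf{k}}
\newcommand\qv{\mathbf{q}}
\newcommand\Kv{\mathbf{K}}
\newcommand\eps{\varepsilon}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\cV{\mathcal{V}}
\newcommand\cR{\mathcal{R}}

\begin{document}

\title{Instability of the density-wave phase of a two-dimensional dipolar Fermi gas near its onset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartree-Fock theory predicts that a two-dimensional (2D) Fermi gas of aligned dipoles becomes unstable towards a $2k_F$ density wave at a critical coupling strength $g_c$. For tilted dipoles, a striped phase is generally taken to grow continuously out of the normal phase at this point. Here, we show analytically that this picture fails at zero temperature within Hartree-Fock theory itself. We keep the full exchange interaction and all bands, and the input is that the instability opens a gap at two points of a curved Fermi surface. The amplitude of self-consistent $2k_F$ stripes is found to grow as $(g-g_c)^2$. Near their onset these stripes are saddle points of the energy: we calculate the second variation for an oblique density wave and show that it is negative, also when the stripe wave number is shifted on the scale of the gap. We then construct a doubly periodic state which lies below the normal phase at $g_c$. The continuous transition is therefore preempted by a first order one, whatever the tilt.
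\end{abstract}

\maketitle

\section{Introduction}
Dipolar Fermi gases offer a clean setting in which to study how a metal loses its translational symmetry. In 2D, the normal phase is predicted to become unstable towards a density wave when the dipole moment is increased~\cite{Sun,Yamaguchi,Babadi,Sieberer,BZB,Parish}. The conserving Hartree-Fock approximation (HFA) places the instability at the wave number $2k_F$~\cite{Babadi,Sieberer,BZB}.

Block and Bruun solved the Hartree-Fock equations in the ordered phase numerically~\cite{BB}. They assumed a unidirectional modulation with wave number $2k_F$, and found stripes which grow continuously beyond the critical coupling strength and gap a part of the Fermi surface. This state underlies later work on supersolidity and stripe melting~\cite{Wu1,Wu2}. For dipoles perpendicular to the plane, rotational symmetry suggests that a triangular crystal forms instead~\cite{Sun}, although a density-functional study favoured stripes even there~\cite{vanZyl}. A tilt leaves only two critical wave vectors $\pm\qv_c$, so that there is no cubic invariant.

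The same transition has been studied for metals in general. That work starts from a continuous mean-field transition and asks whether fluctuations destroy it. They have been argued to make it first order~\cite{AIM}, while later studies indicate that a critical point may survive with a flattened Fermi surface~\cite{SHM,HPP}.

We show in this paper that the zero temperature ($T=0$) transition is not continuous even in mean-field theory. We first derive the amplitude of the stripes of Ref.~\onlinecite{BB} near their onset. We then show that they are not local minima of the energy. Finally, we use the unstable mode to construct a state which has lower energy than the normal phase before the critical coupling strength is reached. The instability and the energy gain are established with explicit Slater determinants, and the errors are bounded in the appendices.

\section{System}
The gas consists of identical fermions of mass $m$ and density $\rho_0$ in the $xy$-plane. Their dipole moments lie in the $xz$-plane at the angle $\theta$ to the $z$-axis. Up to a constant which drops out for identical fermions, the interaction in the strict 2D limit is~\cite{Fischer,BB}
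\begin{equation}
V(\qv)=-2\pi D^2q\,(\cos^2\theta-\sin^2\theta\cos^2\varphi),
\label{V}
\end{equation}
where $\varphi$ is the angle between $\qv$ and the $x$-axis. The coupling strength is $g=4mD^2k_F^0/3\pi$ with $k_F^0=\sqrt{4\pi\rho_0}$ and $\hbar=1$. In error estimates, momenta are in units of $k_F^0$ and energies in units of $(k_F^0)^2/2m$.

We shall only use that $V$ is even in $q_x$ and $q_y$ and smooth for $\qv\ne0$, with bounded gradient and second derivatives of order $1/q$. The results therefore hold for a layer of non-zero width as well.

\section{Mean-field theory}
We describe a state by its density matrix $\gamma$, with the components $\gamma_\qv(\kv)=\langle\hat c^\dagger_{\kv-\qv/2}\hat c_{\kv+\qv/2}\rangle$. Other one-body operators are labelled in the same way. Writing $\int_\kv=\int d^2k/(2\pi)^2$, the grand potential per area in the HFA is
\begin{equation}
\Omega[\gamma]=\int_\kv\Big(\frac{k^2}{2m}-\mu\Big)\gamma_0(\kv)+\frac12W(\gamma,\gamma),\qquad
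W(\gamma,\gamma')=\sum_\qv\int_\kv\gamma_\qv^*\,\cV_\qv\gamma'_\qv ,
\end{equation}
where
\begin{equation}
(\cV_\qv F)(\kv)=\int_{\kv'}[V(\qv)-V(\kv-\kv')]F(\kv').
\label{cV}
\end{equation}
The mean-field Hamiltonian is $H[\gamma]=k^2/2m-\mu+\cV\gamma$. With traces taken per area, we have exactly
\begin{equation}
\Omega[\tilde\gamma]-\Omega[\gamma]=\Tr H[\gamma](\tilde\gamma-\gamma)+\tfrac12W(\tilde\gamma-\gamma,\tilde\gamma-\gamma).
\label{expand}
\end{equation}
The sizes of density matrices and of fields are measured by
\begin{equation}
\|\gamma\|=\sum_\qv\int_\kv(1+|\kv+\tfrac\qv2|)(1+|\kv-\tfrac\qv2|)\,|\gamma_\qv(\kv)|,\qquad
|U|_*=\sum_\qv\sup_\kv\frac{|U_\qv(\kv)|}{1+k}.
\end{equation}
Then $|\Tr U\gamma|\le|U|_*\|\gamma\|$, $|\cV\gamma|_*\le C\|\gamma\|$ and $|W(\gamma,\gamma')|\le C\|\gamma\|\|\gamma'\|$. Here and below, $C$ and $c$ denote positive constants.

\subsection{Critical coupling strength}
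Let $f(E)$ be $1$ for $E<0$ and $0$ otherwise. For a dispersion $\eps$ measured from $\mu$, the static particle-hole propagator is
\begin{equation}
w_\qv(\kv)=\frac{f[\eps(\kv-\qv/2)]-f[\eps(\kv+\qv/2)]}{\eps(\kv+\qv/2)-\eps(\kv-\qv/2)} .
\end{equation}
We denote the self-consistent dispersion of the normal phase at $g_c$ by $\eps_c$, and its momentum distribution by $n_c=f(\eps_c)$. The critical wave vector $\qv_c$ points along $y$ and has length $2k_F$. We make two assumptions.

(i) The dispersion $\eps_c$ is even in $k_x$ and $k_y$, and its gradient is non-zero on the Fermi surface. The Fermi sea lies in the strip $|k_y|\le q_c/2$ and touches the edges only at the hot spots $\pm\qv_c/2$. At $\qv_c/2$, both $v=\partial_y\eps_c$ and $1/m_t=\partial_x^2\eps_c$ are positive.

(ii) The critical mode opens a gap at the hot spots. That is, the linearised equation has a solution
\begin{equation}
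h_c=-\cV_{\qv_c}(w_ch_c)\qquad\text{with}\qquad h_c(0)=1,
\label{crit}
\end{equation}
where $w_c$ is $w_{\qv_c}$ for the dispersion $\eps_c$. By symmetry we can take $h_c$ real and even in $k_x$. We write $N_c=\int_\kv w_ch_c^2$.

These assumptions describe the instability found numerically in Refs.~\onlinecite{BZB,BB}. For $\sin^2\theta\le1/3$, the function $-V$ is convex, and (i) then holds for any mirror symmetric normal state. We need neither the value of $g_c$ nor the form of $h_c$.

\subsection{Band structure}
A striped state is $\gamma^s=f(H_s)$. Here $H_s$ consists of a dispersion $\eps$, even in $k_x$ and $k_y$, and of components at the non-zero multiples of a vector $\qv$ along $y$. The component at $\qv$ is a real function $h(\kv)$, even in $k_x$, and $2\Delta=2h(0)>0$ is the gap at the hot spots.

By \emph{weak stripes} we mean a family of such states with $\Delta\to0$, $\qv\to\qv_c$, $\eps\to\eps_c$ and
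\begin{equation}
|H_s-\eps|_*+\sup|\nabla h|=O(\Delta),\qquad \eps(\qv/2)/\Delta\to\delta ,
\label{weak}
\end{equation}
where $\delta$ is any real number. The convergence of $\eps$ includes two derivatives on bounded sets, and $\eps-k^2/2m=O(1+k)$. For self-consistent states the smoothness conditions follow from those of $V$. Thus \eqref{weak} says that the modulation of the mean field is comparable to the gap, and that $q-2k_F\simeq2\delta\Delta/v$. The choice made in Ref.~\onlinecite{BB} is $\delta=0$.

We call the stripes self-consistent if the residual $\cR=H[\gamma^s]-H_s$ and its component at $\qv$ obey
\begin{equation}
|\cR|_*=o(\Delta),\qquad|\cR_\qv|_*=o(\Delta^{3/2}).
\label{sc}
\end{equation}
This includes exact solutions, for which $\cR=0$. It also includes solutions with a single harmonic and three bands~\cite{BB}, where the omitted terms are $O(\Delta^2)$.

The Hamiltonian $H_s$ couples the plane waves $\kv+(n+\frac12)\qv$. We use $\kv$ as their Bloch label, so that the hot spots are at $\kv=0$, and introduce the scaled variables
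\begin{equation}
k_x=\sqrt{2m_t\Delta}\,u,\qquad k_y=\frac{\Delta}{v}\,p,\qquad
\int_\kv=\nu\Delta^{3/2}\int du\,dp,\qquad\nu=\frac{\sqrt{2m_t}}{4\pi^2v}.
\end{equation}
For bounded $u$ and $p$, only the waves $|\pm\rangle=|\kv\pm\qv/2\rangle$ are near the Fermi level. On these, $H_s/\Delta$ tends to the usual hot spot Hamiltonian~\cite{AIM,SHM} with a static gap,
\begin{equation}
\mathsf H(u,p)=\begin{bmatrix}u^2+\delta+p&1\\1&u^2+\delta-p\end{bmatrix}.
\label{H2}
\end{equation}
It follows that $\gamma^s_\qv\to-w_s$, where
\begin{equation}
w_s=\frac{f\big(|u^2+\delta|-\sqrt{p^2+1}\big)}{2\sqrt{p^2+1}} .
\end{equation}

We compare this with linear response at exactly $2k_F$. Let $\bar w$ be the propagator at $2k_F$ for a dispersion which also tends to $\eps_c$ and differs from $\eps$ by $o(\Delta)$. Then $\Delta\bar w\to w_0=f(u^2-|p|)/2|p|$. Integration over $p$ gives
\begin{equation}
\int dp\,(w_0-w_s)=\operatorname{arcosh}\max(|u^2+\delta|,1)-\ln2u^2=\int_0^\pi\frac{d\phi}{\pi}\ln\frac{|u^2+\delta-\cos\phi|}{u^2}.
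\end{equation}
Since $\int du\ln(|u^2+a|/u^2)=2\pi\sqrt{\max(a,0)}$, we obtain
\begin{equation}
r(\delta)\equiv\int du\,dp\,(w_0-w_s)=2\int_0^\pi d\phi\,\sqrt{\max(\delta-\cos\phi,0)} .
\label{r}
\end{equation}
Appendix~\ref{app:errors} shows that the momenta away from the hot spots do not contribute at this order. Hence
\begin{equation}
\int_\kv F\,(\gamma^s_\qv+h\bar w)=\nu\,r(\delta)F(0)\,\Delta^{3/2}+o(\Delta^{3/2}),
\label{conc}
\end{equation}
uniformly for functions $F$ with $|F(0)|+\sup|\nabla F|\le C$. Note that $r>0$ for $\delta>-1$, whereas $r=0$ for all $\delta\le-1$, where the second band reaches the Fermi level.

\section{Results}

\subsection{Stripe amplitude}
Let $\eps_g$ be the dispersion of the normal phase at the coupling strength $g$, and $w_g$ its propagator at $2k_F$. Let $\lambda(g)$ and $h_g$ be the eigenvalue and eigenfunction of $-\cV w_g$ which tend to $1$ and $h_c$ at $g_c$.

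In this subsection only, we assume that this eigenvalue is simple, and that the self-consistency equation of the normal phase is non-degenerate, so that there is no Pomeranchuk instability at $g_c$. The momentum distribution of weak stripes differs from $f(\eps)$ by $O(\Delta^{3/2})$. A striped solution therefore has $\eps-\eps_g=O(\Delta^{3/2})$, and we may take $\bar w=w_g$.

We multiply the equation $h=\cV_\qv\gamma^s_\qv$ by $w_gh_g$, integrate, and use \eqref{conc}. This yields
\begin{equation}
(\lambda-1)\int_\kv w_gh_gh=\lambda\nu\,r(\delta)\Delta^{3/2}+o(\Delta^{3/2}).
\end{equation}
The functions $h/\Delta$ are equicontinuous and any limit solves \eqref{crit}, so $h/\Delta\to h_c$. For stripes with $q=2k_F$, the gap and the amplitude $\rho_1=2|\int_\kv\gamma^s_\qv|$ of the density wave are thus
\begin{equation}
\Delta\simeq\left[\frac{N_c\,(\lambda(g)-1)}{\nu\,r(0)}\right]^2,\qquad
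\rho_1=2\Delta\Big|\int_\kv w_ch_c\Big|+o(\Delta),\qquad r(0)=\frac{\sqrt\pi\,\Gamma(3/4)}{\Gamma(5/4)}\simeq2.40 .
\label{amp}
\end{equation}
When $\lambda$ crosses $1$ with non-zero slope, this gives $\rho_1\propto(g-g_c)^2$ instead of the square root of Landau theory. The smooth onset seen in Ref.~\onlinecite{BB} was attributed there to the finite grid. Equation \eqref{amp} shows that the amplitude leaves zero tangentially in an infinite system as well.

\subsection{Instability of the stripes}
We now show that \emph{self-consistent weak stripes have a negative second variation for small $\Delta$, whatever the value of $\delta$}.

The perturbation is a second density wave at $\qv'=\qv+\Kv$, where
\begin{equation}
\Kv=\big(\sqrt{2m_t\Delta}\,Q,\;-2b\Delta/v\big),\qquad Q^2=3b,
\label{K}
\end{equation}
and $b$ is a large number which depends only on $\delta$. Let $U$ be the Hermitian field with the components $U_{\pm\qv'}=h$. It connects the Bloch labels $\kv\mp\Kv/2$. We measure the distance to the hot spots by
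\begin{equation}
d(\kv)=\Delta+k_x^2+|k_y|,
\end{equation}
with $k_y$ reduced to $[-q/2,q/2]$.

Following Thouless~\cite{Thouless}, we rotate the Slater determinant with an anti-Hermitian particle-hole operator $X$. For an empty state $n'$ and an occupied state $n$ of $H_s$ we take
\begin{equation}
X_{n'n}=-\frac{U_{n'n}}{E_{n'}-E_n}\qquad\text{if}\quad E_{n'}-E_n\ge\eta\,d(\kv),
\label{X}
\end{equation}
and $X_{n'n}=0$ otherwise. The small fixed number $\eta$ keeps $X$ bounded. The state $\gamma^t=e^{tX}\gamma^se^{-tX}$ has the same density as $\gamma^s$. It is doubly periodic with the reciprocal vectors $\qv$ and $\Kv$.

We insert $\gamma^t$ in \eqref{expand} and write $\gamma'=[X,\gamma^s]$. The term linear in $t$ vanishes by momentum conservation. Since $[H_s,X]=-U$ on the retained transitions, we have $\Tr H_s[X,\gamma']=-\Tr U\gamma'$. With the bounds of Appendix~\ref{app:errors}, this gives
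\begin{equation}
\Omega[\gamma^t]-\Omega[\gamma^s]=t^2\big[\Omega_2+o(\Delta^{5/2})\big]+O(t^3\Delta^{5/2}),\qquad
\Omega_2=-\tfrac12\Tr U\gamma'+\tfrac12W(\gamma',\gamma').
\label{Om2}
\end{equation}

Both terms of $\Omega_2$ are of order $\Delta^2$, but self-consistency makes them cancel at this order. To see this, let $\sigma$ be the Hermitian operator with $\sigma_{\qv'}=\gamma^s_\qv$ and no components other than those at $\pm\qv'$. The exchange term in \eqref{cV} does not depend on $\qv$, and $V(\qv')-V(\qv)=O(\Delta)$ because $V$ is even in $q_x$. It then follows from \eqref{sc} that $|\cV\sigma-U|_*=o(\Delta^{3/2})$. Appendix~\ref{app:errors} shows that $\|\sigma\|=O(\Delta)$ and $\|\gamma'-\sigma\|=O(\Delta^{3/2}|\ln\Delta|)$. Therefore
\begin{align}
\tfrac12W(\gamma',\gamma')&=W(\sigma,\gamma')-\tfrac12W(\sigma,\sigma)+\tfrac12W(\gamma'-\sigma,\gamma'-\sigma)\nonumber\\
&=\Tr U\gamma'-\tfrac12\Tr U\sigma+o(\Delta^{5/2}),
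\end{align}
and the interaction drops out of the problem:
\begin{equation}
\Omega_2=\re\int_\kv h\,(\gamma'_{\qv'}-\gamma^s_\qv)+o(\Delta^{5/2}).
\label{diff}
\end{equation}

This integral is again dominated by the hot spots, see Appendix~\ref{app:errors}. There, apart from the transitions excluded in \eqref{X}, $-\gamma'_{\qv'}$ tends to
\begin{equation}
L(u,p)=\sum_{n,n'}|\langle n'|+\rangle\langle-|n\rangle|^2\,\frac{f(E_n)-f(E_{n'})}{E_{n'}-E_n},
\end{equation}
where $n$ runs over the eigenstates of $\mathsf H(u-Q/2,p+b)$ and $n'$ over those of $\mathsf H(u+Q/2,p-b)$. We arrive at
\begin{equation}
\Omega[\gamma^t]-\Omega[\gamma^s]=\nu\Delta^{5/2}\big\{[\Lambda_\eta+o(1)]\,t^2+O(t^3)\big\},\qquad
\lim_{\eta\to0}\Lambda_\eta=\Lambda\equiv\int du\int dp\,(w_s-L),
\label{main}
\end{equation}
where the $O(t^3)$ term is uniform in $\Delta$.

The number $\Lambda$ depends only on $\delta$ and $b$, and it is calculated in Appendix~\ref{app:Lambda}. For $\delta>-1$, the result is
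\begin{equation}
\Lambda=-r(\delta)+O(1/b),
\label{L1}
\end{equation}
which is negative for large $b$. This covers the stripes of Ref.~\onlinecite{BB}. One might hope to remove the instability by lengthening the period until $\delta\le-1$, where $r$ vanishes. However, for $\delta\le-1$ and all sufficiently large $b$ we find exactly
\begin{equation}
\Lambda=-\pi\left(\int_0^\infty dy+\int_{y_0}^\infty dy\right)\left[\frac{\beta_y}{\sqrt{\beta_y^2-1}}-1\right],\qquad\beta_y=1+2b^2+6by^2,
\label{L2}
\end{equation}
where $y_0\simeq\sqrt{7b/4}$ is determined by the cubic equation \eqref{cubic}. The integrand is positive, so $\Lambda<0$ in this case too. Choosing $\eta$ so small that $\Lambda_\eta<0$ completes the proof.

\subsection{Order of the transition}
We next show that \emph{at $g=g_c$ there are doubly periodic Slater determinants of density $\rho_0$, within a distance $O(\Delta)$ of the normal phase, whose energy per area is lower by at least $c\Delta^{5/2}$ for all small $\Delta$}. This uses only (i) and (ii). In particular, we do not assume that striped solutions exist.

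The first step is to create stripes at no cost to order $\Delta^{5/2}$. We take $\eps=\eps_c$ and $h=\Delta h_c$, include no higher harmonics in $H_s$, and fix $\qv$ by $\eps_c(\qv/2)=-\Delta$. These are weak stripes with $\delta=-1$. By \eqref{crit},
\begin{equation}
\cR_\qv=\cV_\qv(\gamma^s_\qv+\Delta h_cw_c)+O(\Delta^2),
\end{equation}
which is $o(\Delta^{3/2})$ according to \eqref{conc}, since $r(-1)=0$. The components of $\gamma^s-n_c$ other than those at $\pm\qv$ have total norm $O(\Delta^{3/2})$. The stripes are thus self-consistent in the sense of \eqref{sc}.

To find their energy, we switch on the field as $h=\alpha\Delta h_c$ at fixed $\qv$, with $0<\alpha\le1$. The intermediate states have $\delta=-1/\alpha\le-1$, so \eqref{conc} gives
\begin{equation}
J(\alpha)\equiv\int_\kv h_c\gamma^s_\qv=-\alpha\Delta N_c+o(\Delta^{3/2}).
\end{equation}
The error is $O(\Delta^{3/2})$ uniformly in $\alpha$, so it can be integrated by dominated convergence. Using the Hellmann-Feynman theorem for the first term of \eqref{expand} and self-consistency for the second, we get
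\begin{align}
\Tr\eps_c(\gamma^s-n_c)&=2\Delta\int_0^1d\alpha\,J(\alpha)-2\Delta J(1)=N_c\Delta^2+o(\Delta^{5/2}),\\
\tfrac12W(\gamma^s-n_c,\gamma^s-n_c)&=\Delta J(1)+o(\Delta^{5/2})=-N_c\Delta^2+o(\Delta^{5/2}).
\end{align}
Hence $\Omega[\gamma^s]-\Omega[n_c]=o(\Delta^{5/2})$.

The second step is to apply \eqref{main} and \eqref{L2}. We fix $b$, then $\eta$, and then a small $t$, all independent of $\Delta$. This gives
\begin{equation}
\Omega[\gamma^t]-\Omega[n_c]\le-c\,\Delta^{5/2}.
\label{gain}
\end{equation}

Finally, the density of $\gamma^t$ differs from $\rho_0$ by $O(\Delta^{3/2})$. We restore it by scaling all momenta by $1+O(\Delta^{3/2})$. The derivative of $\Omega$ with respect to the scale factor vanishes for the normal phase. For $\gamma^t$ it is $O(\Delta^{3/2})$, because $\|\gamma^t_0-n_c\|=O(\Delta^{3/2})$ while the other components are $O(\Delta)$ and enter quadratically. The scaling therefore costs $O(\Delta^3)$, and the statement follows.

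Now fix one of these states. At constant density its energy is linear in $g$, and the energy of the normal phase is continuous in $g$. The state thus remains below the normal phase in an interval on both sides of $g_c$. If $g_c$ is the first linear instability, the normal phase is overtaken while it is still linearly stable, and in this sense the transition is first order. Close to $g_c$, the same state also lies below any branch of stripes whose energy merges with that of the normal phase, however the period is chosen.

\section{Discussion}
The mechanism differs from the cubic invariant of an isotropic system, since both density waves have wave vectors which tend to $\qv_c$. The dependence of the interaction on the wave vector, and with it the anisotropy, costs an energy of order $\Delta^2(K_x^2+|K_y|)\sim\Delta^3$. This cannot compete with the gain \eqref{gain} from the hot spots, which explains why no tilt restores a continuous transition. For the same reason, the result holds for other interactions with the properties listed below \eqref{V}. The continuous mean-field transition assumed in studies of $2k_F$ criticality with one pair of hot spots~\cite{SHM} is thus absent for this class of models. The argument does not apply if the curvature vanishes at the hot spots.

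The vanishing of $r$ for $\delta\le-1$ has known relatives. The static response of the free 2D gas is constant below $2k_F$~\cite{Stern}, and its higher response functions have been evaluated exactly~\cite{NM}. Frank, Gontier and Lewin showed that 1D Lam\'e potentials attain the semiclassical Lieb-Thirring bound at the exponent $3/2$, which is the exponent relevant for stripes in 2D. They also found numerically that 2D lattices can beat the semiclassical bound~\cite{FGL}. Equation \eqref{L2} shows that a second modulation lowers the energy at arbitrarily small amplitude, and arbitrarily close to a single $2k_F$ vector.

Our results have several limitations. Assumption (ii), and assumption (i) at large tilt, are taken from the numerical literature rather than derived from \eqref{V}. The negative second variation is proven for finite $\delta$, and other periods are excluded only by the comparison of energies. We have not identified the true Hartree-Fock ground state or the width of the interval around $g_c$. This interval may be very narrow, since \eqref{L2} is small, of order $b^{-7/2}$. Our results therefore do not conflict with the stability of the well developed stripes at $g\simeq1$ studied in Refs.~\onlinecite{BB,Wu1,Wu2}. Finally, we have left out pairing and correlations beyond the HFA. The latter are known to have a large effect on the predicted phase boundaries~\cite{Parish,Matveeva}.

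\section{Experimental considerations}
In a time-of-flight experiment, stripes give correlations between momenta differing by $\qv$~\cite{BB}. The state $\gamma^t$ has an additional correlation at $\qv+\Kv$, displaced along the stripes by $K_x\propto\sqrt\Delta$. A satellite of this kind would distinguish a 2D modulation from stripes. The $\Delta^{5/2}$ term relies on a Fermi surface which is sharp on the scale of the gap, so we expect the instability to require $T\ll\Delta$. This is demanding for dipolar gases. A more direct test would be a Hartree-Fock calculation with the two reciprocal vectors $\qv$ and $\Kv$, which would also show how far the instability extends into the ordered phase.

\section{Conclusions}
We analysed the onset of density-wave order in a 2D dipolar Fermi gas at $T=0$, using the HFA without restricting the modulation to one direction. The amplitude of the $2k_F$ stripes was shown to grow quadratically with the distance to the critical coupling strength. Near their onset, these stripes are unstable towards an oblique density wave, and shifting their wave number on the scale of the gap does not stabilise them. A doubly periodic state lies below the normal phase already at the critical coupling strength, so that the continuous transition to stripes is preempted.

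\appendix
\section{Error estimates}\label{app:errors}
We separate the hot spots from the rest of the zone with the cutoff $\chi=\chi_1(u/R)\chi_1(p/10R^2)$, regarded as a function of the Bloch label. Here $\chi_1$ is smooth and even, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. The inner region is the support of $\chi$. The outer region is the support of $1-\chi$, where $d\ge cR^2\Delta$. We let $\Delta\to0$ first and then $R\to\infty$, at fixed $\delta$, $b$ and $\eta$.

Only a bounded set of Bloch labels carries occupied states, and the area of the set $d\le E$ is $O(E^{3/2})$. Hence
\begin{equation}
\int_\kv\frac1d=O(1),\qquad\int_\kv\frac1{d^{3/2}}=O(|\ln\Delta|),\qquad\int_\kv\frac1{d^2}=O(\Delta^{-1/2}),\qquad\int_{\rm outer}\frac1{d^2}=O\Big(\frac{\Delta^{-1/2}}R\Big).
\label{ints}
\end{equation}
We also need the shell $|\eps|\le C\Delta$ around the Fermi surface. It has width $O(\Delta)$ and $d\simeq k_x^2$ up to a factor near the hot spots, so the integral of $1/d$ over its outer part is $O(\Delta^{1/2}/R)$.

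\subsection{The striped state}
We measure a Bloch vector with amplitudes $\psi_n$ at the momenta $\kv_n$ by $\sum_n(1+|\kv_n|)|\psi_n|$. The periodic part of $H_s$ grows at most linearly with momentum, and $\eps$ grows quadratically. Perturbation theory for isolated low levels therefore converges in this norm, with $\Delta$ divided by the level separation as the parameter.

In the inner region, the two low levels are separated from the others by a fixed energy. The others change the energies by $O(\Delta^2)$ and the vectors by $O(\Delta)$, which gives \eqref{H2}. There $\gamma^s_\qv$ is bounded, and $\Delta\bar w\le C/(|p|+u^2)$ is locally integrable, so the limits can be taken under the integral.

In the outer region, (i) implies that a plane wave with $\eps\le C\Delta$ lies at least $cd$ below all the waves coupled to it. Near the hot spots, this is because $\eps\le C\Delta$ forces $|k_y|\ge cd$, while the splitting is about $2v|k_y|$. Elsewhere it follows by compactness. Thus at most one level is occupied, and its energy is shifted by $O(\Delta^2/d)$. First order perturbation theory gives
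\begin{equation}
\gamma^s_\qv=-hw_\qv+O(\Delta^2/d^2)
\label{outer}
\end{equation}
off the shell, with an error $O(\Delta/d)$ on the shell. Replacing $w_\qv$ by $\bar w$ causes errors of the same size. By \eqref{ints}, the total error has norm $O(\Delta^{3/2}/R)$, which proves \eqref{conc}.

The same expansion gives $\|\gamma^s_\qv\|=O(\Delta)$ and $\|\gamma^s_0-f(\eps)\|=O(\Delta^{3/2})$. If $H_s$ has no higher harmonics, those of $\gamma^s$ are $O(\Delta^{3/2})$ as well. All these upper bounds remain valid when $h$ is multiplied by $\alpha\le1$.

\subsection{The rotated state}
Consider the transitions in \eqref{X} in the outer region. Since $|\partial_x\eps|\le C|k_x|$, a transition within the lowest band has energy $O(\sqrt{\Delta d})$, and it is excluded for large $R$. All the others have energy at least $cd$, and they are retained for small $\eta$. As in \eqref{outer}, the outer part of $\gamma'$ is therefore given by
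\begin{equation}
\gamma'_{\pm\qv'}=-hw_{\qv'},
\label{outer2}
\end{equation}
up to an error of norm $O(\Delta^{3/2}/R)$.

In the outer region, $w_{\qv'}-w_\qv=O(\Delta^{1/2}d^{-3/2})$, except within a distance $C\sqrt{\Delta d}$ of the Fermi surface, where it is $O(1/d)$. Thus
\begin{equation}
\int_{\rm outer}|w_{\qv'}-w_\qv|=O(\Delta^{1/2}|\ln\Delta|).
\label{wdiff}
\end{equation}
In the inner region $\gamma'$ and $\sigma$ are bounded. Together this gives $\|\gamma'-\sigma\|=O(\Delta^{3/2}|\ln\Delta|)$ and $\|\gamma'\|=O(\Delta)$.

At the Bloch label $\kv$, the operator $X$ has norm at most $C\Delta/d\le C$, and $d$ changes by a bounded factor under a shift by $\Kv$. Let $\gamma^{(j)}$ be the $j$-fold commutator of $X$ with $\gamma^s$, so that $\gamma^t=\sum_jt^j\gamma^{(j)}/j!$. For $j\ge2$,
\begin{equation}
\|\gamma^{(j)}\|\le C^j\int_\kv\frac{\Delta^2}{d^2}=O(C^j\Delta^{3/2}).
\end{equation}
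Since $[H_s,X]=O(\Delta)$, we have $\Tr H_s\gamma^{(j)}=\Tr[H_s,X]\gamma^{(j-1)}=O(C^j\Delta^{5/2})$ for $j\ge3$. The residual $\cR$ contributes $t^2o(\Delta^{5/2})$ to \eqref{expand}, and the interaction terms beyond second order are $O(t^3\Delta^{5/2})$. This proves \eqref{Om2}.

\subsection{Cancellation in the outer region}
By \eqref{outer} and \eqref{outer2}, the outer part of \eqref{diff} is $I(\qv)-I(\qv')+O(\Delta^{5/2}/R)$, where $I(\qv')=\int_\kv(1-\chi)h^2w_{\qv'}$. We first smooth $h^2$ symmetrically over a distance $\Delta^{1/4}$. This changes it by $O(\Delta^{9/4})$, which is negligible by \eqref{wdiff}, and it makes its second derivatives $O(\Delta^{7/4})$. Let $F$ be $1-\chi$ times the smoothed function. Shifting the integration variable gives
\begin{equation}
I(\qv')=\sum_\pm\int_\kv f[\eps(\kv)]\,\frac{F(\kv\pm\qv'/2)}{\eps(\kv\pm\qv')-\eps(\kv)} .
\end{equation}
The denominators are at least $cd$, and the step function no longer depends on $\qv'$. The first derivative of the integrand with respect to $q'_y$ is $O(\Delta^2/d^2)$. Its second derivative with respect to $q'_x$ is $O(\Delta^2/d^2+\Delta^{7/4}/d)$. Since $I$ is even in $q'_x$ and $K_x^2+|K_y|=O(\Delta)$, we obtain
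\begin{equation}
I(\qv')-I(\qv)=O(\Delta^{5/2}/R+\Delta^{11/4}).
\end{equation}

\subsection{Removal of the cutoffs}
By bounded convergence, the inner part of \eqref{diff} divided by $\nu\Delta^{5/2}$ tends to $\int du\,dp\,\chi\,(w_s-L_\eta)$, where $L_\eta$ is $L$ without the excluded transitions.

For $|u|\le2R$ and $|p|\ge10R^2$, we have $L=1/|2p+2Qu|+O(|p|^{-3})$. The part of $w_s-L$ which is even in $p$ is then $O(R^2/|p|^3)$, so the cutoff in $p$ can be removed with an error $O(1/R)$. The remaining function of $u$ is integrable by \eqref{r} and \eqref{G} below. This also shows that $L\ge0$ is locally integrable.

Far from the origin, the excluded transitions lie within the lower band, near $|p|=u^2$. Their squared matrix element is $O(u^{-4})$. At fixed $u$, they occupy the interval between two Fermi points, and their energy is at least a constant times its length. They thus contribute $O(u^{-4})$ to the integral over $p$. Hence $L-L_\eta$ is integrable, and it decreases to zero with $\eta$. This proves \eqref{main}.

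\section{Calculation of $\Lambda$}\label{app:Lambda}
According to \eqref{r}, we have $\Lambda=-r(\delta)+\int du\int dp\,(w_0-L)$.

\subsection{Integration over $p$}
Let $G_{1,2}=[i\omega+\mathsf H(u\mp Q/2,p\pm b)]^{-1}$, so that $L=-\pi^{-1}\re\int_0^\infty d\omega\,(G_2)_{++}(G_1)_{--}$. We define
\begin{equation}
\xi_{1,2}=(u\mp Q/2)^2+\delta+i\omega,\qquad s_j=\xi_j\sqrt{1-\xi_j^{-2}},\qquad Z_j=\xi_j+s_j,
\end{equation}
with the principal root. Then $\im s_j>0$ and $|Z_j|>1$ for $\omega>0$. With $p_{1,2}=p\pm b$,
\begin{equation}
(G_j)_{\pm\pm}=\frac1{2s_j}\left[\frac{Z_j}{s_j\pm p_j}+\frac{Z_j^{-1}}{s_j\mp p_j}\right].
\end{equation}
Writing $Z=Z_1Z_2$ and $S=(s_1+s_2)/2$, the residue theorem gives
\begin{equation}
\int dp\,(G_2)_{++}(G_1)_{--}=-2\pi iM,\qquad M=\frac1{8s_1s_2}\left[\frac Z{S-b}+\frac{Z^{-1}}{S+b}\right].
\end{equation}
The corresponding function for $w_0$ is $M_0=1/[2(u^2+i\omega)]$. For almost every $u$, the difference of the two integrands is absolutely integrable over $p$ and $\omega$. Thus $\int dp\,(w_0-L)=2\re\int_0^\infty i\,d\omega\,(M_0-M)$.

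The frequency integral is elementary. We have $dZ/Z=2Si\,d\omega/s_1s_2$ and
\begin{equation}
4(S^2-b^2)=Z+Z^{-1}-2\beta=\frac{(Z-z_+)(Z-z_-)}{Z},
\label{id}
\end{equation}
where
\begin{equation}
\beta=1+2(b^2-Q^2u^2),\qquad z_\pm=\beta\big(1\pm\sqrt{1-\beta^{-2}}\big).
\end{equation}
It follows that
\begin{equation}
2Mi\,d\omega=\frac{dZ}{2Z}+\frac{\beta\,dZ}{(Z-z_+)(Z-z_-)}+\frac{b\,dS}{S^2-b^2}.
\end{equation}
Integrating and using \eqref{id} once more, we get
\begin{equation}
\int dp\,(w_0-L)=\re\left[\ln\frac{S-b}{u^2(1-z_-/Z)}+\frac B2\ln Y\right]_{\omega=0^+},\qquad
Y=\frac{1-z_+/Z}{1-z_-/Z},\qquad B=\frac1{\sqrt{1-\beta^{-2}}}-1 .
\label{G}
\end{equation}
The branch of $\ln Y$ matters only where $B$ is complex. This happens on the two intervals $\pm\mathcal I$ where $|\beta|<1$, that is, where $b^2<Q^2u^2<b^2+1$. There $|z_\pm|=1$ and $|Z|>1$ for all $\omega>0$. The correct branch is therefore $\ln(1-z_+/Z)-\ln(1-z_-/Z)$ with principal logarithms.

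\subsection{Integration over $u$}
We now put $\omega=0$ and $Q^2=3b$, take $b$ large at fixed $\delta$, and continue the bracket in \eqref{G} to $\im u>0$. The functions $z_\pm$ and $B$ are analytic there, with $|z_-|<1$. For $\delta\le-1$, the $s_j$ and $Z_j$ are analytic too. For $\delta>-1$, they are analytic outside the two slits $u=\pm Q/2+iy$ with $0\le y\le\sqrt{1+\delta}$.

On the real axis, the $Z_j$ are complex only near $u=\pm Q/2$, whereas $\mathcal I$ lies near $Q/3$. Approaching the axis from above instead of letting $\omega\to0^+$ thus at most conjugates one $Z_j$ and $s_j$, at a point where the other quantities are real. This leaves the real part in \eqref{G} unchanged. The bracket is $O(u^{-2})$ at infinity, and its singularities on the axis are integrable.

By \eqref{id}, the logarithms can be singular in the upper half plane only where $S=\pm b$. Let $\xi=(\xi_1+\xi_2)/2$. Combining $s_2^2-s_1^2=4\xi Qu$ with $s_1^2+s_2^2=\xi_1^2+\xi_2^2-2$, we find that $S=\pm b$ requires $(\xi^2-b^2)(1-Q^2u^2/b^2)=1$. With $x=u^2/b$, this reads
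\begin{equation}
\Big(x-\frac14+\frac\delta b\Big)\Big(x+\frac74+\frac\delta b\Big)(1-3x)=\frac1{b^2}.
\label{cubic}
\end{equation}
For large $b$ there are three simple real roots, close to $1/4$, $1/3$ and $-7/4$. The only solution in the upper half plane is therefore $u=iy_0$, where $-y_0^2/b$ is the negative root. At this point $S\simeq\xi<0$, so it is a simple zero of $S+b$ and of $Y$, and $S-b$ has no zero. Closing the contour now gives three contributions.

First, $\ln Y$ has a cut from $0$ to $iy_0$. Its discontinuity contributes
\begin{equation}
\pi\int_0^{y_0}dy\,B(iy).
\label{c1}
\end{equation}

Second, the branch of $\ln Y$ which is continued from $u=\infty$ is not the correct one on $\pm\mathcal I$. To see this, follow the real axis from $+\infty$ to $\mathcal I$, passing above $Q/2$ on a semicircle of radius $\sqrt{2+|\delta|}$. On the straight parts, $Z>0$ and $z_\pm<0$, so that $Y>0$. On the semicircle, $\xi_1$ encircles $[-1,1]$ once counterclockwise while $\xi_2\simeq3b$. The phase of $Z$ therefore increases by $2\pi$. Here $|Z|=O(b)$ and $z_+\simeq-5b^2$, so $Y\simeq-z_+/Z$, and the phase of $Y$ decreases by $2\pi$.

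We must consequently add $2\pi i$ to the continued logarithm on $\mathcal I$, which contributes $-\pi\int_{\mathcal I}du\,\im B$. The interval $-\mathcal I$ gives the same by the symmetry $u\to-u^*$. Now $B$ is real on the rest of the positive axis and decays as $u^{-4}$. Rotating the contour to the imaginary axis, the two intervals give
\begin{equation}
-2\pi\,\im\int_0^\infty du\,B(u+i0)=-2\pi\int_0^\infty dy\,B(iy).
\label{c2}
\end{equation}

For $\delta\le-1$ there is nothing else. Since $r=0$ and $\beta(iy)=\beta_y$, the sum of \eqref{c1} and \eqref{c2} is \eqref{L2}.

Third, for $\delta>-1$ we must include the slits, whose length does not depend on $b$. On them $S-b=b/2+O(\sqrt b)$, and $S$ jumps by $O(1)$. Moreover $z_-/Z=O(b^{-3})$, $B=O(b^{-4})$ and $\ln Y=O(\ln b)$. The slits therefore contribute $O(1/b)$. Since \eqref{c1} and \eqref{c2} are $O(b^{-7/2})$, this proves \eqref{L1}.

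\begin{thebibliography}{99}
\bibitem{Sun} K. Sun, C. Wu, and S. Das Sarma, Phys. Rev. B \textbf{82}, 075105 (2010).
\bibitem{Yamaguchi} Y. Yamaguchi, T. Sogo, T. Ito, and T. Miyakawa, Phys. Rev. A \textbf{82}, 013643 (2010).
\bibitem{Babadi} M. Babadi and E. Demler, Phys. Rev. B \textbf{84}, 235124 (2011).
\bibitem{Sieberer} L. M. Sieberer and M. A. Baranov, Phys. Rev. A \textbf{84}, 063633 (2011).
\bibitem{BZB} J. K. Block, N. T. Zinner, and G. M. Bruun, New J. Phys. \textbf{14}, 105006 (2012).
\bibitem{Parish} M. M. Parish and F. M. Marchetti, Phys. Rev. Lett. \textbf{108}, 145304 (2012).
\bibitem{BB} J. K. Block and G. M. Bruun, Phys. Rev. B \textbf{90}, 155102 (2014), arXiv:1404.5622.
\bibitem{Wu1} Z. Wu, J. K. Block, and G. M. Bruun, Phys. Rev. B \textbf{91}, 224504 (2015).
\bibitem{Wu2} Z. Wu, J. K. Block, and G. M. Bruun, Sci. Rep. \textbf{6}, 19038 (2016), arXiv:1509.02679.
\bibitem{vanZyl} B. P. van Zyl, W. Kirkby, and W. Ferguson, Phys. Rev. A \textbf{92}, 023614 (2015).
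\bibitem{AIM} B. L. Altshuler, L. B. Ioffe, and A. J. Millis, Phys. Rev. B \textbf{52}, 5563 (1995), arXiv:cond-mat/9504024.
\bibitem{SHM} J. S\'ykora, T. Holder, and W. Metzner, Phys. Rev. B \textbf{97}, 155159 (2018), arXiv:1801.04885.
\bibitem{HPP} J. Halbinger, D. Pimenov, and M. Punk, Phys. Rev. B \textbf{99}, 195102 (2019), arXiv:1902.05084.
\bibitem{Fischer} U. R. Fischer, Phys. Rev. A \textbf{73}, 031602 (2006).
\bibitem{Thouless} D. J. Thouless, Nucl. Phys. \textbf{21}, 225 (1960).
\bibitem{Stern} F. Stern, Phys. Rev. Lett. \textbf{18}, 546 (1967).
\bibitem{NM} A. Neumayr and W. Metzner, Phys. Rev. B \textbf{58}, 15449 (1998), building on an exact formula by J. Feldman, H. Kn\"orrer, R. Sinclair, and E. Trubowitz.
\bibitem{FGL} R. L. Frank, D. Gontier, and M. Lewin, \emph{The periodic Lieb-Thirring inequality}, arXiv:2010.02981.
\bibitem{Matveeva} N. Matveeva and S. Giorgini, Phys. Rev. Lett. \textbf{109}, 200401 (2012).
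\end{thebibliography}

\end{document}
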